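\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\e}{\epsilon}
\newcommand{\im}{\mathrm i}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\te}{\mathtt e}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Ev}{Ev}

\title{The Benjamin--Feir spectrum of generalized Korteweg--de Vries equations\\ without non-degeneracy conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the spectrum near the origin of generalized Korteweg--de Vries equations linearized at a small periodic traveling wave. Maspero and Radakovic proved that it is purely imaginary or contains a figure ``8'', provided the symbol is $C^3$ and four explicit coefficients do not vanish. We remove all four conditions, as well as the regularity at zero frequency. For analytic symbols, the unstable Floquet exponents form at most one band unless the group velocity is stationary at the wavenumber of the wave. In that case we prove an optimal bound on the number of bands, and we show that the figure ``8'' can be replaced by isolas or accompanied by arbitrarily many of them. As applications we prove instability for the Whitham equation at the critical depth, and we settle the four degenerate Kawahara equations and the fractional KdV equations of every order. The proof reduces the problem to a symmetric $3\times3$ matrix. Away from the long wave--short wave resonance this gives an exact factorization of the Benjamin--Feir discriminant.
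\end{abstract}

\section{Introduction}

We consider the generalized Korteweg--de Vries equations
\begin{equation}\label{eq}
\pa_tu+\cM(D)u_x+(u^2)_x=0,\qquad x\in\R,
\end{equation}
where $D=-\im\pa_x$ and $\cM(D)$ is the Fourier multiplier with real, even symbol $\fm(\xi)$. The Whitham, Kawahara and fractional KdV equations have this form. Like Stokes waves \cite{BF}, their small periodic traveling waves may be unstable under long wave perturbations. Criteria for this instability were proved in \cite{J,HJ,HP}.

The whole curve of unstable eigenvalues was determined by Berti, Maspero and Ventura \cite{BMV1} for water waves, and by Maspero and Radakovic \cite{MR} for \eqref{eq}. The latter result involves the numbers
\[
\te_{12}:=\dot\fm(1),\quad \te_b:=-\dot\fm(1)-\tfrac12\ddot\fm(1),\quad \te_d:=\dot\fm(1)+\fm(1)-\fm(0),\quad \te_w:=\fa+\frac2{\te_d},
\]
where $\fa:=(\fm(1)-\fm(2))^{-1}$ and a dot denotes a derivative. Suppose that $\fm\in C^3(\R)$ is non-resonant and that these four numbers are non-zero (Assumption B of \cite{MR}). Then the spectrum near the origin is purely imaginary if $\te_b\te_w<0$, and its unstable part is a figure ``8'' if $\te_b\te_w>0$. Kaushik and Deconinck \cite{KD} extended this dichotomy to monomial nonlinearities.

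Each of the four conditions fails for some Kawahara equation, and the $C^3$ hypothesis excludes every unstable fractional KdV equation. Our aim is to describe the spectrum without these restrictions. We only require the following.

\medskip
\noindent{\bf Assumption H.}
\begin{itemize}
\item[(H1)] $\fm:\R\setminus\{0\}\to\R$ is even, and $\fm(0):=\lim_{\xi\to0}\fm(\xi)$ exists in $[-\infty,+\infty]$.
\item[(H2)] The map $\mu\mapsto\big(\fm(n+\mu)/(1+|\fm(n)|)\big)_{n\ge1}\in\ell^\infty$ is of class $C^r$ near $\mu=0$, for some $r\ge2$.
\item[(H3)] $|\fm(n)-\fm(1)|\ge c_0>0$ for all integers $n\ge2$.
\end{itemize}
If $\fm(0)$ is infinite we put $1/\te_d=0$. Condition (H2) is $C^r$ regularity, uniformly in $n$. It makes the Floquet operators depend on $\mu$ in a $C^r$ way, a property that \cite{MR} also uses. We call $\fm$ \emph{analytic} if it is real analytic on $\R$ and the map in (H2) is analytic.

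Under Assumption H, the Crandall--Rabinowitz theorem in a Sobolev space of even, zero mean functions gives an analytic family of waves $u_\e=\sum_{n\neq0}\hat u_ne^{\im nx}$ with speeds $c_\e$, determined by
\begin{equation}\label{wave}
(c_\e-\fm(n))\hat u_n=\sum_k\hat u_k\hat u_{n-k}\quad(n\neq0),\qquad \hat u_{-n}=\hat u_n\in\R,\quad \hat u_1=\e/2 .
\end{equation}
By uniqueness, $u_{-\e}(x)=u_\e(x+\pi)$ and $c_{-\e}=c_\e$. By induction in \eqref{wave}, $\hat u_n=O(\e^{|n|})$. The Floquet operators of the linearization at $u_\e$ are
\[
\cL_{\mu,\e}:=(\pa_x+\im\mu)\big(c_\e-\cM(D+\mu)-2u_\e\big)\qquad\text{on }L^2(\T).
\]
They are unchanged by the Galilean shift $(u_\e,c_\e)\mapsto(u_\e+k,c_\e+2k)$, so they are the operators studied in \cite{MR}. The spectra at $\mu$ and $-\mu$ are complex conjugate, so we take $\mu>0$. With $\D:=\{|\lambda|<c_0/2\}$, let
\[
\cU_\e:=\{\mu\in(0,\mu_0):\ \cL_{\mu,\e}\text{ has an eigenvalue in }\D\setminus\im\R\}.
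\]
The components of $\cU_\e$ are the \emph{bands}. A band is \emph{detached} if its left endpoint is positive, and the closed curve traced by its unstable eigenvalues is then an \emph{isola}. We speak of a \emph{figure ``8''} over a band $(0,\underline\mu)$ if the closure of the eigenvalues in $\D\setminus\im\R$ over that band is a Jordan curve meeting $\R$ only at $0$. Negative $\mu$ give the second loop.

Put $\omega(\xi):=\xi(\fm(1)-\fm(\xi))$ and define the even functions
\[
v(\mu):=\frac{\omega(1+\mu)-\omega(1-\mu)}{2\mu},\quad b(\mu):=\frac{\omega(1+\mu)+\omega(1-\mu)}{2\mu^2},\quad d(\mu):=\fm(1)-\fm(\mu)-v(\mu).
\]
As $\mu\to0$ they tend to $-\te_{12}$, $\te_b$ and $\te_d$. We also need two new coefficients,
\begin{equation}\label{coef}
\eta:=3\fa^2\fa_3-\frac74\fa^3-\frac14\fa^4\nu_1-\frac1{16}\fa^4\te_b,\qquad
\kappa:=-\frac14\big(\fa^2(2\nu_1+\nu_2)+\fa^3\nu_1^2+\te_w\big),
\end{equation}
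where $\fa_3:=(\fm(1)-\fm(3))^{-1}$, $\nu_1:=2\dot\fm(2)-\dot\fm(1)$ and $\nu_2:=2\ddot\fm(2)+\dot\fm(1)$.

In the next three theorems $\mu_0$ is small and fixed, $\e>0$ is sufficiently small, and $\sim$ refers to $\e\to0$.

\begin{theorem}[Analytic symbols]\label{main}
Let $\fm$ be analytic and satisfy Assumption H. Then $b(\mu)=b_p\mu^{2p}+O(\mu^{2p+2})$ for some integer $p\ge0$ and some $b_p\ne0$, and the following holds.
\begin{itemize}
\item[(i)] Let $\te_b\neq0$. Either $\cU_\e=\emptyset$ for all small $\e$, or $\cU_\e=(0,\underline\mu(\e))$ for all small $\e$. In the second case the unstable spectrum is a figure ``8'' if $\te_{12}\ne0$. Moreover:
\[
\begin{array}{l|l|l}
\text{case}&\cU_\e\ne\emptyset&\underline\mu(\e)\sim\\ \hline
\te_d\ne0,\ \te_w\ne0&\text{iff }\te_b\te_w>0&(\te_w/\te_b)^{1/2}\,\e\\
\te_d\ne0,\ \te_w=0,\ \eta\neq0&\text{iff }\te_b\eta>0&(\eta/\te_b)^{1/2}\,\e^2\\
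\te_d=0&\text{always}&\sqrt3\,(\e/|\te_b|)^{2/3}
\end{array}
\]
\item[(ii)] Let $\te_b=0$ and $\te_d\ne0$. There are at most $p+1$ bands. If $\te_w\kappa\ne0$, the set $\cU_\e$ is
\[
\begin{array}{c|cc}
&b_p\kappa>0&b_p\kappa<0\\ \hline
b_p\te_w>0&(0,\mu_2)&(\mu_1,\mu_2)\\
b_p\te_w<0&\emptyset&(0,\mu_1)
\end{array}
\qquad\text{with}\quad \mu_1\sim\Big|\frac{\kappa\e^2}{b_p}\Big|^{\frac1{2p}},\quad \mu_2\sim\Big|\frac{\te_w\e^2}{b_p}\Big|^{\frac1{2p+2}}.
\]
\item[(iii)] Let $\te_b=\te_d=0$. Either $\cU_\e=\emptyset$ for all small $\e$, or $\cU_\e$ is a single detached band for all small $\e$. Unless $b+d=O(b^2)$ as $\mu\to0$, the second case occurs if and only if $b(b+d)>0$ for small $\mu>0$.
\end{itemize}
\end{theorem}

The bound in (ii) is attained for every $p$.

\begin{theorem}[Optimality]\label{sharp}
Let $p\ge1$ and $0<\tau_1<\dots<\tau_{2p+1}$. There is an even polynomial $\fm$ satisfying Assumption H, with $\te_{12}\te_d\ne0$ and with $b$ vanishing exactly to order $2p$, such that
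\[
\cU_\e=(0,\mu_1)\cup(\mu_2,\mu_3)\cup\dots\cup(\mu_{2p},\mu_{2p+1}),\qquad \mu_j\sim\tau_j\e .
\]
The unstable eigenvalues form a figure ``8'' and $p$ conjugate pairs of isolas, all mutually disjoint.
\end{theorem}

Finally, the dichotomy of \cite{MR} persists for symbols that are rough or unbounded at the origin.

\begin{theorem}[Singular symbols]\label{rough}
Assume Assumption H and $\te_d\ne0$, possibly infinite. If $\te_b\te_w<0$, then $\cU_\e=\emptyset$. Suppose instead that $\te_b\te_w>0$, that $\fm$ is $C^1$ for small $\xi>0$, and that $\xi\dot\fm(\xi)/(1+\fm(\xi)^2)\to0$ as $\xi\to0$. Then $\cU_\e=(0,\underline\mu(\e))$ with $\underline\mu(\e)\sim(\te_w/\te_b)^{1/2}\e$, and the unstable spectrum is a figure ``8'' if $\te_{12}\ne0$.
\end{theorem}

We add some remarks on these statements.

\smallskip
1. \textsc{How universal the figure ``8'' is.} For analytic symbols, the alternative ``purely imaginary or figure 8'' needs only $\te_{12}\te_b\ne0$. Neither factor can be dropped: Theorem \ref{kawahara} gives a Kawahara equation as a counterexample for each. The maximal growth rates in the three rows of (i) have orders $\e^2$, $\e^4$ and $\e^{4/3}$.

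\smallskip
2. \textsc{Earlier work on degenerate cases.} The case $\te_w=0$ is the analogue of the critical depth for Stokes waves, solved in \cite{BMV2}. The condition $\te_d=0$ is the long wave--short wave resonance, whose scales appear formally in \cite{DR}. Binswanger, Hoefer, Ilan and Sprenger \cite{BHIS} found that Whitham's modulation system then has complex speeds split by $O(\e^{2/3})$. This concerns the limit $\mu\to0$, and \cite{CMP} links it to the spectrum. For $\te_b=0$ the type of the modulation system is left open in \cite{BHIS}. The role of fourth order dispersion at such points is known from envelope models in optics \cite{CCCG}. For an unbounded symbol, a formal expansion of the figure ``8'' is due to Akers and Creedon \cite{AC}. Isolas near the origin also occur for Wilton ripples \cite{HMPS}, through a resonance that (H3) excludes.

\smallskip
3. \textsc{What is not covered.} When the explicit criteria of Theorem \ref{main} are inconclusive, its assertions on the bands still hold. The case that occurs is then decided by the functions in Theorem \ref{complete}, whose further Taylor coefficients we do not compute. As in \cite{MR}, we treat neither resonances $\fm(n)=\fm(1)$ with $n\geq2$ nor Floquet exponents away from zero.

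\medskip
\noindent{\bf Ideas and plan of the paper.}
In Section \ref{s2} we state a spectral theorem valid under Assumption H alone, and deduce Theorems \ref{main} and \ref{rough}. In Sections \ref{s3} and \ref{s4} we eliminate the modes $|n|\ge2$ by a Schur complement, a Lyapunov--Schmidt reduction as in \cite{NS}, and apply a singular rescaling similar to that of \cite{MR}. The symbol near zero then enters through one scalar parameter only. Section \ref{s5} computes the eigenvalues. For $\te_d\ne0$ we use contour moments, as in Beyn's method \cite{Be}, and their symmetry yields the factorization of the discriminant. For $\te_d=0$ we study the discriminant of a cubic as a function of $\e^2$. Section \ref{s6} contains the applications, and Appendix \ref{app} proves Theorem \ref{sharp}.

\section{The complete Benjamin--Feir spectrum}\label{s2}

\noindent{\bf Notation.} Let $z$ stand for any further variables. We call $\phi(\mu,\e,z)$ \emph{regular} if
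\begin{itemize}
\item it is even in $\mu$, even in $\e$, and real for real arguments;
\item as a function of $\mu$ with values in the bounded holomorphic functions of $(\e,z)$, it is $C^{r-2}$ near $0$, it is $C^1$ for $\mu\ne0$, and $\mu\pa_\mu\phi\to0$ as $\mu\to0$.
\end{itemize}
For analytic symbols we also require analyticity in $\mu$. After shrinking domains, this class is closed under holomorphic operations, contour integration, and division by $\e^2$ of functions vanishing at $\e=0$. By Taylor's formula, the second condition holds for $\psi/\mu$ if $\psi\in C^r$ is odd in $\mu$, and for $\psi/\mu^2$ if $\psi\in C^r$ is even and vanishes at $\mu=0$. In particular $v$ and $b$ are regular.

\begin{theorem}\label{complete}
Assume Assumption H. There are $\e_1,\mu_0>0$ such that the following holds for $0<\e<\e_1$ and $0<\mu<\mu_0$, where $v,b,d$ are evaluated at $\mu$.

\smallskip
\noindent{\rm (I)} Let $\te_d\ne0$ and $\theta_0:=1/\te_d$. There are regular functions $V,K,W$ of $(\mu,\e,\theta)$, defined near $(0,0,\theta_0)$, such that the spectrum of $\cL_{\mu,\e}$ in $\D$ consists of
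\begin{equation}\label{fact}
\lambda^\pm=\im\mu(v+\e^2V)\pm\mu\sqrt\Delta,\qquad \Delta:=(b+\e^2K)(\e^2W-\mu^2b),\qquad \theta=1/d,
\end{equation}
and of at most one more eigenvalue, which is purely imaginary. If $\xi\fm(\xi)\to0$ as $\xi\to0$, this eigenvalue is present and equals $\im\omega(\mu)+\im O(\mu\e^2)$. Furthermore
\begin{gather}
W(0,0,\theta)=\fa+2\theta,\qquad V(0,0,\theta_0)=-\tfrac12(\fa^2\nu_1+\te_w+2\theta_0^2\te_b),\label{val1}\\
K(0,0,\theta_0)=\kappa\quad\text{if }\te_b=0,\qquad W(0,\e,\theta_0)=\eta\e^2+O(\e^4)\quad\text{if }\te_w=0\ne\te_b.\label{val2}
\end{gather}

\noindent{\rm (II)} Let $\te_d=0$. The spectrum in $\D$ consists of the numbers $\im\mu(v+y)$, where $y$ runs over the three zeros in $|y|<1$ of a regular function $F(\mu,\e,y,d)$ of the form
\begin{equation}\label{F}
\begin{aligned}
F&=(y-d)(y^2-\mu^2b^2)-2\e^2(y+b)+\mathcal E,\\
|\mathcal E|&\le C\e^2\big[(|y|+|b|)(|y|+|d|+\mu^2|b|)+\e^2\big].
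\end{aligned}
\end{equation}
The set of unstable amplitudes $I_\mu:=\{\e\in(0,\e_1):\mu\in\cU_\e\}$ is as follows.
\begin{itemize}
\item[(a)] If $\te_b\ne0$, then $I_\mu=(\underline\e(\mu),\e_1)$, where $\underline\e(\mu)\to0$ as $\mu\to0$.
\item[(b)] If $\te_b=0$, then $I_\mu=\{\e>0:P_\mu(\e^2)<0\}$ for a real monic cubic $P_\mu$ whose roots tend to $0$ with $\mu$. The value $P_\mu(0)$ is a positive multiple of $\mu^2b^2(d^2-\mu^2b^2)^2$, and $P_\mu$ is analytic in $\mu$ if $\fm$ is analytic.
\item[(c)] If $\te_b=0$, there is $C_0$ such that, whenever $|b+d|\ge C_0b^2$, one has $I_\mu\ne\emptyset$ if and only if $b(b+d)>0$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{rough} assuming Theorem \ref{complete}]
Since $b(b+\e^2K)>0$, we have $\Delta>0$ if and only if $W/(\mu^2b)>\e^{-2}$. This never happens if $\te_b\te_w<0$.

Let $\te_b\te_w>0$. As $d^2\ge c(1+\fm(\mu)^2)$, the hypothesis gives $\mu\pa_\mu(1/d)\to0$. Hence the total derivative of $W/(\mu^2b)$ in $\mu$ is $\mu^{-3}(-2\te_w/\te_b+o(1))<0$. This gives the band and the asymptotics of $\underline\mu$. The real parts of $\lambda^\pm$ are opposite and vanish exactly at the ends of the band. Their common imaginary part starts from $0$ and has derivative $-\te_{12}+o(1)$. If $\te_{12}\ne0$ it is strictly monotone, and we obtain a figure ``8''.
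\end{proof}

\begin{proof}[Proof of Theorem \ref{main} assuming Theorem \ref{complete}]
If $b\equiv0$, analytic continuation to $\mu=1$ gives $\omega(2)=0$, against (H3). So $p$ is finite. The functions $V,K,W,F$ are now analytic in $t=\mu^2$ and $s=\e^2$.

\emph{(i), case $\te_d\ne0$.} Here $\Delta$ has the sign of $\te_b(\e^2W-tb)$. This function has $t$-derivative $-\te_b^2+o(1)$, and it is negative at $t=\mu_0^2$ for small $\e$. Thus $\cU_\e=(0,\underline\mu)$ with $\underline\mu^2\sim\e^2W(0,\e,\theta_0)/\te_b$ if the last quantity is positive, and $\cU_\e=\emptyset$ otherwise. By analyticity its sign is constant for small $\e>0$. The table follows from \eqref{val1}--\eqref{val2}, and the figure ``8'' is obtained as in the previous proof.

\emph{(i), case $\te_d=0$.} Put $\mu=\tau\e^{2/3}$ and $y=Y\e^{2/3}$. Since $d=O(\mu^2)$, \eqref{F} gives
\[
\e^{-2}F=Y^3-\te_b^2\tau^2Y-2\te_b+O(\e^{2/3}),
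\]
an analytic function of $(Y,\tau,\e^{2/3})$ for bounded $Y,\tau$. The discriminant $4\te_b^6\tau^6-108\te_b^2$ of the limit has exactly one zero in $\tau\ge0$, namely $\tau_*=\sqrt3|\te_b|^{-2/3}$, and this zero is simple. So in $0<\tau\le2\tau_*$ the unstable set is an interval $(0,\underline\tau)$ with $\underline\tau\to\tau_*$. If $\tau>2\tau_*$, write $\mu=2\tau_*(\e')^{2/3}$ with $\e'>\e$. Then $\e'\notin I_\mu$, hence $\e\notin I_\mu$ by (a).

The real root of the limiting cubic with the sign of $\te_b$ is simple for every $\tau$. Therefore the sum of the other two zeros is analytic in $(\tau,\e^{2/3})$. On the band this gives $\pa_\mu\operatorname{Im}\lambda=-\te_{12}+O(\e^{2/3})$, and hence a figure ``8'' if $\te_{12}\ne0$.

\emph{(ii).} At $\e=0$ we have $\Delta=-tb^2$. By Rouch\'e's theorem, for small $\e$ the function $\Delta$ has $2p+1$ zeros in $|t|\le\mu_0^2$, counted with multiplicity, and $\Delta<0$ at $t=\mu_0^2$. Both endpoints of a band are zeros of $\Delta$, except possibly an endpoint $t=0$. An endpoint shared by two bands is a multiple zero. So $k$ bands require $2k-1\le2p+1$.

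If $\te_w\kappa\ne0$, the two factors of $\Delta$ vanish where $-b/K=\e^2$ and where $\mu^2b/W=\e^2$. Both left hand sides are strictly monotone in $\mu$. The first equation has a solution $\mu_1$ exactly when $b_p\kappa<0$, and the second has a solution $\mu_2$ exactly when $b_p\te_w>0$. These are simple and have the stated asymptotics, so $\mu_1<\mu_2$ when both exist. Since $\Delta<0$ at $\mu_0$, the table follows.

\emph{(iii).} As $d$ is even and $\mu b\not\equiv0$ is odd, $P_\mu(0)>0$ for small $\mu>0$. So $P_\mu$ has a negative root, and its other two roots have positive product. The roots are convergent Puiseux series in $\mu$. Hence either $I_\mu=\emptyset$ for all small $\mu$, or $I_\mu=\{s_-(\mu)<\e^2<s_+(\mu)\}$ with $0<s_-<s_+$ for all small $\mu$. A positive Puiseux series vanishing at $0$ is strictly increasing near $0$. In the second case we therefore have $\cU_\e=(s_+^{-1}(\e^2),s_-^{-1}(\e^2))$. Finally, if $b+d$ is not $O(b^2)$, then $|b+d|/b^2\to\infty$ by analyticity, and (c) applies.
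\end{proof}

\section{Reduction to a $3\times3$ matrix}\label{s3}

Let $q:=c_\e-\fm(1)-2u_\e=O(\e)$. In the Fourier basis
\begin{equation}\label{real}
-\im\cL_{\mu,\e}=\diag\big(\omega(n+\mu)\big)+(D+\mu)q
\end{equation}
is a real matrix, with domain $X:=\{h\in L^2(\T):\sum_{n\ne0}n^2(1+|\fm(n)|)^2|\hat h_n|^2<\infty\}\subset H^1(\T)$. By (H2) and (H3), for small $\mu$,
\begin{equation}\label{gap}
|\fm(1)-\fm(n+\mu)|\ge(1-C|\mu|)\,|\fm(1)-\fm(n)|\ge c\,(1+|\fm(n)|),\qquad|n|\ge2 .
\end{equation}

\begin{lemma}\label{count}
For small $\mu>0$ and $\e$, the operator $\cL_{\mu,\e}$ has at most three eigenvalues in $\D$, counted with multiplicity. They are symmetric about $\im\R$. If $\xi\fm(\xi)\to0$ as $\xi\to0$, there are exactly three, and their sum is $\im(\omega(\mu)+2\mu v+O(\mu\e^2))$.
\end{lemma}

\begin{proof}
We have $\omega(\pm1+\mu)=O(\mu)$, and $|\omega(n+\mu)|\ge\frac32c_0$ for $|n|\ge2$. So one of the circles of radius $c_0/2$ or $c_0$ has distance at least $c_0/4$ from all the $\omega(n+\mu)$. On it the unperturbed resolvent is uniformly bounded from $L^2$ to $H^1$, by \eqref{gap}. The perturbation is $O(\e)$ from $H^1$ to $L^2$, so the rank of the Riesz projector does not change. The symmetry holds because \eqref{real} is real.

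For the last claim we use the circle of radius $c_0/2$, and replace the entry $\omega(\mu)$ in \eqref{real} by a small parameter $\zeta$. The sum of the three enclosed eigenvalues is then $C^1$ in $\mu$, analytic in $(\e,\zeta)$ and even in $\e$. At $\mu=0$ it equals $\zeta$. Indeed the zero mean functions are then invariant, the operator anticommutes on them with $x\mapsto-x$, and it acts as $\zeta$ on the quotient. So the sum differs by $O(\mu\e^2)$ from its value at $\e=0$.
\end{proof}

We write $\lambda=\im\mu(v+y)$ and $T:=(\im\mu)^{-1}\cL_{\mu,\e}-v$. Then
\begin{equation}\label{A}
T-y=\mu^{-1}(D+\mu)A,\qquad A:=\diag(\alpha_n)+q,\qquad \alpha_n:=\fm(1)-\fm(n+\mu)-\frac{\mu(v+y)}{n+\mu}.
\end{equation}
The matrix of $A:X\to H^1$ is symmetric, and
\begin{equation}\label{alpha}
\alpha_0=d-y,\qquad\alpha_{\pm1}=\frac{\mu^2b\mp\mu y}{1\pm\mu}.
\end{equation}

\begin{lemma}\label{reduce}
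For $|y|<2$ and small $\mu>0$, $\e$, the operator $T-y$ is invertible if and only if the symmetric matrix
\begin{equation}\label{M}
M=\begin{pmatrix}N_0+\e^2E&\e f\\ \e f^\top&d-y+\e^2g\end{pmatrix},\qquad
N_0:=\frac1{1-\mu^2}\begin{pmatrix}\mu^2(b+y)&-y-\mu^2b\\-y-\mu^2b&b+y\end{pmatrix},
\end{equation}
is invertible. In that case $M^{-1}=\Phi(T-y)^{-1}\Psi$ for linear maps $\Phi,\Psi$ independent of $y$. The $2\times2$ matrix $E$, the vector $f$ and the number $g$ are regular functions of $(\mu,\e,y)$. They do not depend on the values of $\fm$ near $0$, and $f=(-\sqrt2,0)^\top+O(\e^2)$.
\end{lemma}

\begin{proof}
Split the modes into $L=(1,-1,0)$ and $H=\{|n|\ge2\}$. By \eqref{gap} and a Neumann series, the block $A_{HH}$ is invertible for small $\mu$ of either sign. Its inverse is $C^r$ in $\mu$, by (H2) and because $\mu v\in C^r$, and it is holomorphic in $(\e,y)$. So $A$ is invertible if and only if the Schur complement
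\[
S=\diag(\alpha_1,\alpha_{-1},\alpha_0)+\Sigma,\qquad\Sigma:=q_{LL}-q_{LH}A_{HH}^{-1}q_{HL},
\]
is invertible, and then $S^{-1}=(A^{-1})_{LL}$. The symmetric matrix $\Sigma$ has three properties.
\begin{enumerate}
\item $\Sigma_{jk}(-\mu)=\Sigma_{-j,-k}(\mu)$, since $q$ is even and $\alpha_{-n}(-\mu)=\alpha_n(\mu)$.
\item $\Sigma_{jk}(-\e)=(-1)^{j-k}\Sigma_{jk}(\e)$, by translation by $\pi$. Also $\Sigma=0$ at $\e=0$, and $\Sigma_{\pm1,0}=-\e+O(\e^3)$.
\item $\Sigma(1,-1,0)^\top=0$ at $\mu=0$, since $\pa_xu_\e$ has zero mean and is annihilated by $c_\e-\cM(D)-2u_\e$.
\end{enumerate}
Let $e_\pm=(1,\pm1,0)^\top/\sqrt2$ and $e_0=(0,0,1)^\top$. Define $M:=R^\top SR$, where $R$ has columns $e_+,\ \mu^{-1}e_-,\ e_0$. By \eqref{alpha}, the diagonal matrix in $S$ produces $N_0$ and $d-y$. By property 1, $e_+^\top\Sigma e_-$ and $e_0^\top\Sigma e_-$ are odd in $\mu$, and the other pairings are even. By property 3, $e_-^\top\Sigma e_-$ vanishes at $\mu=0$. So the divisions by $\mu$ and $\mu^2$ are allowed, and property 2 gives the form \eqref{M} with regular $E,f,g$. The formula for $M^{-1}$ follows from \eqref{A}.
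\end{proof}

\section{Expansion of the reduced matrix}\label{s4}

\begin{lemma}\label{expand}
At $\mu=0$,
\begin{align*}
E_{11}&=-\fa-\big(3\fa^2\fa_3-\tfrac12\fa^3\big)\e^2+O(\e^4),& f_1&=-\sqrt2\big(1+\tfrac12\fa^2\e^2\big)+O(\e^4),\\
E_{12}&=-\tfrac12\fa^2(\nu_1+y)+O(\e^2),& g&=\tfrac12\fa+O(\e^2),\\
E_{22}&=\tfrac14\big(\fa^2(y-\nu_2)-\fa^3(\nu_1+y)^2\big)+O(\e^2).
\end{align*}
\end{lemma}

\begin{proof}
Equation \eqref{wave} with $n=2,3,1$ gives
\[
\hat u_2=\tfrac14\fa\e^2+O(\e^4),\quad\hat u_3=\tfrac14\fa\fa_3\e^3+O(\e^5),\quad c_\e-\fm(1)=2\hat u_2+\tfrac14\fa^2\fa_3\e^4+O(\e^6).
\]
Hence, for every small $\mu$, the coefficients of $\e^2$ in $\Sigma_{1,1}$, $\Sigma_{1,-1}$ and $\Sigma_{0,0}$ are $\frac\fa2-\alpha_2^{-1}$, $-\frac\fa2$ and $\frac\fa2$. This gives $g$. It also shows that, at $\e=0$, $\mu E_{12}$ and $\mu^2E_{22}$ are the odd and even parts in $\mu$ of $\fa-\alpha_2^{-1}$. Their values follow from
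\[
\alpha_2=\fa^{-1}-\tfrac12\mu(\nu_1+y)+\tfrac14\mu^2(y-\nu_2)+o(\mu^2).
\]
For $E_{11}$ and $f_1$ we set $\mu=0$ and restrict $A$ to even functions. In the basis $1,\sqrt2\cos nx$, its entries for $n,k\ge1$ are $B_{nk}=(c_\e-\fm(n))\delta_{nk}-2\hat u_{n-k}-2\hat u_{n+k}$ and $B_{0n}=-2\sqrt2\hat u_n$. To the required order,
\begin{gather*}
B_{11}=\tfrac14\fa^2\fa_3\e^4,\qquad B_{12}=-\e-\tfrac12\fa\fa_3\e^3,\qquad B_{22}=\fa^{-1}+\tfrac12\fa\e^2,\\
B_{13}=-\tfrac12\fa\e^2,\qquad B_{23}=-\e,\qquad B_{33}=\fa_3^{-1}.
\end{gather*}
We eliminate the modes $2,3,\dots$ in turn and use $B_{nk}=O(\e^{|n-k|})$. This gives
\[
\e^2E_{11}=B_{11}-\frac{B_{12}^2}{B_{22}}-\frac1{B_{33}}\Big(B_{13}-\frac{B_{12}B_{23}}{B_{22}}\Big)^2+O(\e^6),\qquad
\e f_1=B_{01}-\frac{B_{02}B_{12}}{B_{22}}+O(\e^5),
\]
and substitution completes the proof.
\end{proof}

\section{Computation of the eigenvalues}\label{s5}

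\subsection{Decoupling of the mean: proof of Theorem \ref{complete} (I)}

Fix $\rho\in(0,1]$ with $\rho|\theta_0|\le\frac14$, and let $\theta=1/d$. For $|y|<2\rho$ the last diagonal entry of $M$ does not vanish. Eliminating it leaves the symmetric matrix
\begin{equation}\label{N}
N:=N_0+\e^2E-\frac{\e^2\theta}{1-\theta(y-\e^2g)}\,ff^\top ,
\end{equation}
which is regular in $(\mu,\e,y,\theta)$. We treat $\theta$ as a free parameter near $\theta_0$. For $\mu>0$ and real $\theta\ne0$ this amounts to changing the single number $\fm(\mu)$.

\smallskip
\emph{Step 1: factorization.} Since $\det N=-y^2+o(1)$, the matrices
\[
G_k:=-\frac1{2\pi\im}\oint_{|y|=\rho}y^kN^{-1}\,\mathrm dy,\qquad k=0,1,
\]
are symmetric and regular. Let $\Pi$ be the Riesz projector of $T$ for this circle. At $\e=0$ the enclosed eigenvalues are $\pm\mu b$, so $\Pi$ has rank two for all small $\e$. As $N^{-1}$ is a block of $M^{-1}$, Lemma \ref{reduce} gives $G_k=\Phi'T^k\Pi\Psi'$ with $\Psi':\C^2\to L^2$ and $\Phi':L^2\to\C^2$. At $\e=0$, the residue theorem gives
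\[
G_0=\begin{pmatrix}1&1\\1&\mu^2\end{pmatrix},\qquad G_1=b\begin{pmatrix}1&\mu^2\\\mu^2&\mu^2\end{pmatrix}.
\]
So $G_0$ is invertible for small $\e$, and $\Phi'$ maps $\operatorname{Ran}\Pi$ isomorphically onto $\C^2$. It follows that $T|_{\operatorname{Ran}\Pi}$ is similar to $G_1G_0^{-1}$.

Put $\varrho=\sqrt{1-\mu^2}$ and
\[
\sigma:=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
Q_0:=\frac1{\sqrt2\,\varrho}\begin{pmatrix}1+\varrho&\varrho-1\\-1&1\end{pmatrix}\diag\big((1+\varrho)^{-1/2},(1+\varrho)^{1/2}\big).
\]
At $\e=0$, multiplication shows that $Q_0^\top G_0Q_0=\sigma$ and $Q_0^\top G_1Q_0=\diag(b,\mu^2b)$. In general let $Z:=\sigma Q_0^\top G_0Q_0=\mathrm{Id}+O(\e^2)$ and $Q:=Q_0Z^{-1/2}$. From $Z^\top=\sigma Z\sigma$ we get $Q^\top G_0Q=\sigma$. The matrix $Q^\top G_1Q$ is symmetric and regular, so there are regular $V,K,W$ with
\[
Q^\top G_1Q=\begin{pmatrix}b+\e^2K&\e^2V\\ \e^2V&\mu^2b-\e^2W\end{pmatrix}.
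\]
The equation $\det(G_1-yG_0)=0$ thus becomes
\begin{equation}\label{quad}
(y-\e^2V)^2+\Delta=0 .
\end{equation}
This proves \eqref{fact}. The claims about the third eigenvalue follow from Lemma \ref{count}.

\smallskip
\emph{Step 2: the values \eqref{val1}.} The roots of \eqref{quad} are the two zeros of $\det N$ in $|y|<\rho$. By continuity this remains true at $\mu=0$ and at $\theta=0$. Let now $\mu=0$ and $w_0(y):=\fa+2\theta/(1-\theta y)$. By Lemma \ref{expand}, $N_{11}=-\e^2w_0+O(\e^4)$ and
\[
-\det N=y^2+\e^2\phi(y)+O(\e^4),\qquad\phi(y):=\fa^2y(\nu_1+y)+(\te_b+y)w_0(y).
\]
By the argument principle the two zeros have sum $-\e^2\phi'(0)+O(\e^4)$, which gives $V(0,0,\theta_0)$. Next, the second column of $Q$ is $(0,1)^\top+O(\e^2)$, and $G_1=\diag(\te_b,0)+O(\e^2)$. Hence, up to $O(\e^4)$,
\[
-\e^2W=(G_1)_{22}=-\frac1{2\pi\im}\oint\frac{yN_{11}}{\det N}\,\mathrm dy=-\e^2w_0(0).
\]

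\emph{Step 3: the values \eqref{val2}.} Keep $\mu=0$ and put $y=\e^2(Y-\frac12\fa^2\nu_1)$, so that $N_{12}=-\e^2Y+O(\e^4)$ for bounded $Y$. If $\te_w=0$ and $\theta=\theta_0=-\fa/2$, Lemma \ref{expand} and \eqref{N} give
\[
N_{22}=\te_b+O(\e^2),\qquad N_{11}=-\e^4\big(3\fa^2\fa_3-\tfrac74\fa^3-\tfrac14\fa^4\nu_1+\tfrac12\fa^2Y\big)+O(\e^6).
\]
Thus $-\e^{-4}\det N\to(Y+\frac14\fa^2\te_b)^2+\te_b\eta$. Comparing zeros with \eqref{quad}, we get $\e^{-4}\Delta\to\te_b\eta$. For $\te_b\ne0$ this is the claim on $W$.

If $\te_b=0$, put $\kappa_0:=-\frac14(\fa^2(2\nu_1+\nu_2)+\fa^3\nu_1^2)$ and $W_0:=\fa+2\theta$. Up to $O(\e^4)$ we have $N_{11}=-\e^2W_0$ and $N_{22}=\e^2(Y+\kappa_0)$. So $-\e^{-4}\det N\to(Y+\frac12W_0)^2+W_0(\kappa_0-\frac14W_0)$, while $\e^{-4}\Delta\to K(0,0,\theta)W_0$. Therefore $K(0,0,\theta)=\kappa_0-\frac14W_0$ when $W_0\ne0$, and by continuity for all $\theta$. At $\theta_0$ this is $\kappa$. \qed

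\subsection{The resonant case: proof of Theorem \ref{complete} (II)}

Now $d$ is a small parameter. Set $F:=(1-\mu^2)\det M$. We have $(1-\mu^2)\det N_0=\mu^2b^2-y^2$, $N_0=O(|y|+|b|)$ and
\[
\det M=(d-y+\e^2g)\det(N_0+\e^2E)-\e^2f^\top\adj(N_0+\e^2E)f .
\]
This gives \eqref{F}. In particular $F=y^3+o(1)$, so $F$ has three zeros in $|y|<1$ and the unit circle lies in the resolvent set of $T$. The circle encloses three eigenvalues, as it does at $\e=0$. By Lemma \ref{count} they account for all the spectrum in $\D$.

\smallskip
\emph{Proof of (a) and (b).} Let $s=\e^2$, and let $\mathcal D(\mu,s,d):=\prod_{i<j}(y_i-y_j)^2$ be the discriminant of the three zeros. It is regular, being a polynomial in the integrals $\oint y^k\pa_yF/F\,\mathrm dy$. Instability means $\mathcal D<0$. By \eqref{F},
\[
\mathcal D(\mu,0,d)=4\mu^2b^2(d^2-\mu^2b^2)^2\ge0,\qquad
\mathcal D(0,s,0)=\begin{cases}-108\,\te_b^2s^2+O(s^3),&\te_b\ne0,\\ 32s^3+O(s^4),&\te_b=0.\end{cases}
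\]
For the second formula, rescale $y$ by $s^{1/3}$ and by $s^{1/2}$ respectively. Fix $\e_1$ small, and then $\mu_0$. By Rouch\'e's theorem, $\mathcal D$ has two, respectively three, zeros in $|s|\le\e_1^2$, and they tend to $0$ with $\mu$. Let $P_\mu$ be the monic polynomial with these zeros. It is real. For analytic symbols it is analytic in $\mu$, by the Weierstrass preparation theorem.

On $[0,\e_1^2]$ the quotient $\mathcal D/P_\mu$ is positive if $\te_b=0$, which proves (b). If $\te_b\ne0$ it is negative, so $P_\mu(0)\le0$. The quadratic $P_\mu$ then has roots $s_-\le0\le s_+$, and (a) holds with $\underline\e=\sqrt{s_+}$.

\smallskip
\emph{Proof of (c).} We use only \eqref{F}, which is invariant under $(y,b,d,F)\mapsto-(y,b,d,F)$. So we may assume $b\ge0$, and $d\le0$ if $b=0$. With $C$ as in \eqref{F}, put
\[
\Lambda:=10C,\qquad\ell_0:=\Lambda b(b+|d|),\qquad\ell:=\ell_0+\Lambda s,\qquad y_\pm:=-b\pm\ell,
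\]
and $F_0(y):=(y-d)(y^2-\mu^2b^2)$. Here $o(1)$ refers to $(\mu,s)\to0$, and $b,d,\ell=o(1)$. We have $\Lambda y_\pm^2\le(1+o(1))\ell$ and $|\mathcal E(y_\pm)|\le Cs\ell(4/\Lambda+o(1))\le\frac12s\ell$. Therefore
\begin{equation}\label{barrier}
F(y_-)\ge F_0(y_-)+\tfrac32s\ell,\qquad F(y_+)\le F_0(y_+)-\tfrac32s\ell .
\end{equation}
Take $C_0=5\Lambda$. Since $\ell_0\le2\Lambda b^2+\Lambda b|b+d|$, the hypothesis implies $\ell_0\le\frac12|b+d|$.

Suppose first that $b(b+d)\le0$, so that $b+d\le-\ell_0$. Then $y_--d\ge-\Lambda s$ and $0\le y_-^2-\mu^2b^2\le y_-^2$. Thus $F_0(y_-)\ge-(1+o(1))s\ell$, and $F(y_-)>0$ by \eqref{barrier}. On the other hand, \eqref{F} gives
\[
F(\Lambda s)\le-(2-o(1))\,s(\Lambda s+b)+(C+o(1))s^2<0 .
\]
So $F$ alternates in sign at the points $-1<y_-<\Lambda s<1$. Its three zeros are real, and $I_\mu=\emptyset$.

Suppose now that $b(b+d)>0$, so that $b>0$ and $b+d>\ell_0$. We claim that $F(y_+)<0$ for $0<s\le\e_1^2$. If $|y_+|\ge\mu b$, the inequality $y_+-d<\Lambda s$ gives $F_0(y_+)\le(1+o(1))s\ell$. If $|y_+|<\mu b$, then $\ell\ge b/2$. Since $\ell_0=o(b)$, this forces $\Lambda s\ge b/4$, and so $|F_0(y_+)|=o(b^2)=o(s\ell)$. In both cases the claim follows from \eqref{barrier}.

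At $s=0$ all three zeros $d,\pm\mu b$ lie to the right of $y_+$. At $s=\e_1^2$ and for $\mu$ small, $y_+$ is positive and $F$ has a negative zero, close to $-\sqrt2\e_1$. If the zeros were real for all $s\in[0,\e_1^2]$, the smallest one would meet $y_+$, contrary to the claim. Hence $I_\mu\ne\emptyset$. \qed

\section{Applications}\label{s6}

The symbols below extend holomorphically to discs of fixed radius around the integers $n\ge1$, where they are bounded by $C(1+|\fm(n)|)$. So the map in (H2) is analytic. Multiplying $\fm$ by a positive constant only rescales $u$ and $t$.

\subsection{Whitham equation}

Let $\fm(\xi)=\sqrt{\tanh(h\xi)/(h\xi)}$. This symbol is analytic and decreasing for $\xi>0$, so (H3) holds and $\te_{12},\te_d<0$. The coefficient $\te_w$ vanishes at the critical depth $h_{\rm WB}=1.146\ldots$, which is excluded in \cite{HJ,MR}.

\begin{theorem}[Whitham at the critical depth]
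For $h=h_{\rm WB}$ all sufficiently small waves are unstable. The unstable spectrum near the origin is a figure ``8'', with $\underline\mu(\e)\sim(\eta/\te_b)^{1/2}\e^2$.
\end{theorem}

\begin{proof}
With $\psi(k):=2k/\sinh2k$, differentiation gives
\[
\xi\dot\fm(\xi)=-\tfrac12\fm(\xi)(1-\psi(h\xi)),\qquad\te_b=\tfrac18\fm(1)\big[(1-\psi(h))^2+4h^2\cosh^{-2}h\big]>0 .
\]
The functions $\fm(n)$, $\psi(nh)$ and $\cosh^{-2}h$ decrease in $h$. Their values at $h=1.14$ and $h=1.15$ show that, between these depths,
\begin{gather*}
\fm(1)\in[0.843,0.846],\qquad\fm(2)\in[0.652,0.656],\qquad\fm(3)\in[0.537,0.541],\\
\psi(h)\ge0.46,\qquad\psi(2h)\le0.1,\qquad\cosh^{-2}h\le0.34 .
\end{gather*}
Hence $\fa^{-1}\ge0.187$, $0<\fa_3^{-1}\le0.309$, $-\nu_1\ge0.064$ and $\te_b\le0.23$. By \eqref{coef},
\[
4\fa^{-4}\eta=\fa^{-1}\big(12\fa_3\fa^{-1}-7\big)-\nu_1-\tfrac14\te_b\ge0.049+0.064-0.058>0 ,
\]
and Theorem \ref{main} (i) applies.
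\end{proof}

\subsection{Kawahara equation}

Let $\fm(\xi)=\mathtt a\xi^2+\xi^4$. Condition (H3) means that $\mathtt a\ne-n^2-1$ for all $n\ge2$. One finds
\[
\te_{12}=2\mathtt a+4,\qquad\te_d=3\mathtt a+5,\qquad b(\mu)=-3\mathtt a-10-5\mu^2,\qquad\te_w=\frac{3\mathtt a+25}{3(\mathtt a+5)(3\mathtt a+5)}.
\]
So Assumption B of \cite{MR} fails at exactly four non-resonant values of $\mathtt a$.

\begin{theorem}[Degenerate Kawahara equations]\label{kawahara}
For small $\e>0$ the following holds.
\begin{itemize}
\item If $\mathtt a=-\frac{25}3$, then $\cU_\e=\emptyset$.
\item If $\mathtt a=-\frac{10}3$, then $\cU_\e=(\mu_1,\mu_2)$ with $\mu_1\sim(\frac7{20})^{1/2}\e$ and $\mu_2\sim(\frac3{25})^{1/4}\e^{1/2}$. There is a conjugate pair of isolas and no figure ``8''.
\item If $\mathtt a=-2$, then $\cU_\e=(0,\underline\mu)$ with $\underline\mu\sim\frac{\sqrt{19}}6\e$. Each arc $\mu\mapsto\lambda^\pm$ crosses itself, so the curve is not a figure ``8''.
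\item If $\mathtt a=-\frac53$, there is a figure ``8'' with $\underline\mu\sim\sqrt3(\e/5)^{2/3}$.
\end{itemize}
\end{theorem}

\begin{proof}
We apply Theorem \ref{main}. For $\mathtt a=-\frac{25}3$ we have $\te_w=0$, $\te_b=15$, $\fa=\frac1{10}$, $\fa_3=-\frac3{40}$ and $\nu_1=10$, so every term of $\eta$ is negative. For $\mathtt a=-\frac{10}3$ we have $p=1$, $b_1=-5$, $\te_w=-\frac35$, $\fa=-\frac15$, $\nu_1=40$ and $\nu_2=80$, so $\kappa=\frac74$. For $\mathtt a=-\frac53$ we have $\te_d=0$, $\te_b=-5$ and $\te_{12}=\frac23$.

For $\mathtt a=-2$ we have $\te_b=-4$, $\te_w=-\frac{19}9$, $\te_d=-1$, $\fa=-\frac19$, $\nu_1=48$ and $v=-8\mu^2-\mu^4$. By \eqref{val1}, $V(0,0,\theta_0)=\frac{257}{54}$. Put $\mu=\underline\mu\sin\varphi$ in \eqref{fact}, and divide the real and imaginary parts of $\lambda^+$ by suitable multiples of $\e^2$ and $\e^3$. The resulting arc converges uniformly to
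\[
\varphi\mapsto(\sin2\varphi,\ 257\sin\varphi-228\sin^3\varphi),\qquad0\le\varphi\le\pi/2 .
\]
The points with parameters $\varphi$ and $\frac\pi2-\varphi$ have the same abscissa, and their heights differ by $(\sin\varphi-\cos\varphi)(29-114\sin2\varphi)$. So the limit arc crosses itself transversally where $\sin2\varphi=\frac{29}{114}$. Such a crossing persists under uniformly small perturbations.
\end{proof}

\subsection{Fractional KdV equations}

Let $\fm(\xi)=|\xi|^\beta$. The theorem of \cite{MR} covers $\beta=2$ and $\beta\ge3$, where the waves are stable. The change of stability at $\beta=1$ is known from \cite{J,HP}, and the Benjamin--Ono case $\beta=1$ is studied in \cite{BH}. We obtain the shape of the spectrum for every exponent. The value $\beta=-\frac12$ is the Whitham equation in infinite depth.

\begin{theorem}[Fractional KdV]
Let $\beta\in\R\setminus\{0\}$ and let $\e>0$ be small. If $|\beta|<1$, the unstable spectrum near the origin is a figure ``8''. If $|\beta|\ge1$, then $\cU_\e=\emptyset$.
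\end{theorem}

\begin{proof}
We have $\te_{12}=\beta$, $\te_b=-\frac12\beta(1+\beta)$ and $\xi\dot\fm/(1+\fm^2)=\beta\fm/(1+\fm^2)\to0$. Moreover
\[
\te_w=\frac1{1-2^\beta}>0\quad(\beta<0),\qquad\te_w=\frac{2^{\beta+1}-3-\beta}{(2^\beta-1)(1+\beta)}\quad(\beta>0).
\]
The last numerator is convex, negative at $0$ and zero at $1$, so it has the sign of $\beta-1$. Theorem \ref{rough} therefore settles $\beta\ne\pm1$.

For the two remaining values we use Theorem \ref{complete} (I). If $\beta=-1$, then $b\equiv0$, $\te_w=\fa=2$ and $\nu_1=-\nu_2=\frac12$. So $\kappa=-\frac32$ and $\Delta=-3\e^4(1+o(1))<0$. If $\beta=1$, then $b\equiv-1$, $d=2-\mu$, $\fa=-1$ and $\eta=\frac1{16}$. So $W=\frac12\mu+\frac1{16}\e^2+O(\mu^2+\e^4)$ and $\Delta=-(\mu+\frac14\e^2)^2(1+o(1))<0$.
\end{proof}

\appendix
\section{Symbols with many bands}\label{app}

We prove Theorem \ref{sharp}. Write $t=\mu^2$ and $s=\e^2$, and let $O_j$ denote terms of degree at least $j$ in $(t,s)$.

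\smallskip
\emph{Step 1: a family of symbols.} The matrix $N$ in \eqref{N} depends only on the germs of $\fm$ at the integers. We prescribe them by
\begin{gather*}
\fm(1)=1,\qquad\omega(1+\mu)=-\mu+\mu^{2p+2},\qquad\frac1{d(\mu)}=\frac16+\sum_{l=1}^p\theta_lt^l,\\
\fm(n+\mu)=n^2+\sum_{k\ge1}\pi_{n,k}\mu^k\qquad(n\ge2),
\end{gather*}
with finitely many non-zero real parameters $\theta_l,\pi_{n,k}$. Then $b=t^p$, $\te_{12}=1$, $\te_d=6$ and $\te_w=0$. The wave does not depend on the parameters. The numbers $U_n:=\lim_{\e\to0}\e^{-n}\hat u_n$ satisfy $(1-n^2)U_n=\sum_{0<j<n}U_jU_{n-j}$. By induction $(-1)^{n-1}U_n>0$, so $\gamma_n:=2nU_n\ne0$.

With $\theta=1/d(\mu)$, the matrix $N$ is analytic in $(t,s,y)$. By \eqref{M} we can write $N_{11}=tN_{22}-sw$ with $w$ analytic, and $w=w_0(y)$ at $t=s=0$. Since $N_{12}=-y$ at $t=s=0$, the equation $N_{12}=0$ has an analytic solution $y_*(t,s)=O_1$. Let $N_*$ and $w_*$ be the values of $N_{22}$ and $w$ at $y_*$. Then $N_*(t,0)=t^p$ and $w_*(0,0)=0$. We shall choose the parameters so that
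\begin{equation}\label{target}
N_*=\Pi_1+O_{p+1},\qquad w_*=\frac{t\Pi_1-\Pi_2}s+O_{p+1},
\end{equation}
where $\Pi_1:=\prod_{j\le p}(t-\tau_j^2s)$ and $\Pi_2:=\prod_{j>p}(t-\tau_j^2s)$. The fraction is a homogeneous polynomial of degree $p$.

\smallskip
\emph{Step 2: dependence on the parameters.} Let $\chi(\mu)$ be the sequence with $\chi_1=1$, $\chi_{-1}=0$ and $(A\chi)_n=0$ for $n\ne\pm1$. The Neumann series and $\hat u_n=O(\e^{|n|})$ give $\chi_n=O(\e^{|n-1|})$. Define
\[
h^1_n:=\frac{\chi_n(\mu)+\chi_{-n}(-\mu)}{\sqrt2},\qquad h^2_n:=\frac{\chi_n(\mu)-\chi_{-n}(-\mu)}{\sqrt2\,\mu}.
\]
By construction of the Schur complement, $N_{ij}=(h^i)^\top Ah^j$. Let $\delta$ denote the derivative with respect to a parameter. The vector $\delta h^i$ vanishes on the modes $\pm1$, and $Ah^j$ vanishes on all the others. Hence $\delta N_{ij}=(h^i)^\top(\delta A)h^j$.

For the parameter $\pi_{n,k}$, the matrix $\delta A$ is diagonal with entries $-(\pm\mu)^k$ at the modes $\pm n$. Write $\chi_n(\mu)\pm\chi_{-n}(-\mu)=\e^{n-1}\Gamma_\pm$, so that $\Gamma_+-\Gamma_-=O(s)$. At $\mu=0$ the sequence $\chi_n-\chi_{-n}$ equals $n\hat u_n/\hat u_1$, by translation invariance. So $\Gamma_\pm=\gamma_n$ at $\mu=\e=0$. Denoting by $\Ev$ the even part in $\mu$, we obtain
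\begin{gather*}
\delta N_{12}=-s^{n-1}\Ev\big[\mu^{k-1}\Gamma_+\Gamma_-\big],\qquad\delta N_{22}=-s^{n-1}\Ev\big[\mu^{k-2}\Gamma_-^2\big],\\
\delta w=s^{n-2}\Ev\big[\mu^k(\Gamma_+^2-\Gamma_-^2)\big].
\end{gather*}
For the parameter $\theta_l$, \eqref{N} gives $\delta N=-st^l(1-\theta(y-sg))^{-2}ff^\top$. In every case $\delta y_*=(1+O_1)\delta N_{12}$, and $\pa_yw=\frac1{18}+O_1$ at $y_*$. With $l:=n-1+j$ in the last two rows, it follows that for all values of the parameters, modulo $O_{l+1}$,
\[
\begin{array}{c|cc}
\text{parameter of level }l&\delta w_*&\delta N_*\\ \hline
\theta_l&2t^l&0\\
\pi_{n,2j+1}&-\frac1{18}\gamma_n^2s^{n-1}t^j&O_l\\
\pi_{n,2j+2}&0&-\gamma_n^2s^{n-1}t^j
\end{array}
\]
Thus parameters of level $l$ do not affect terms of degree less than $l$. We proceed for $l=1,\dots,p$ in turn. First we choose $\theta_l$ and the $\pi_{n,2j+1}$ of level $l$ to prescribe all terms of degree $l$ in $w_*$. Then we choose the $\pi_{n,2j+2}$ of level $l$ to prescribe the terms of degree $l$ in $N_*$ that contain $s$. Since $N_*(t,0)=t^p$, this achieves \eqref{target}.

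\smallskip
\emph{Step 3: a polynomial symbol.} By the Neumann series and \eqref{wave}, each Taylor coefficient of $N$ involves finitely many derivatives of $\fm$ at finitely many integers. So \eqref{target} depends only on the jets of some order $n_0\ge2p+2$ at $0,\pm1,\dots,\pm n_0$. Take the Hermite interpolation polynomial of these jets, which is even, and add a large positive multiple of $\prod_{n=0}^{n_0}(\xi^2-n^2)^{n_0+1}$. The resulting polynomial has the same jets and satisfies $\fm(n)\ge2$ for all $n\ge2$. So Assumption H and \eqref{target} both hold for it.

\smallskip
\emph{Step 4: the bands.} Put $\mu=\tau\e$ and $y=y_*+\e^{2p+1}Y$. By \eqref{target}, and since $\pa_yN_{11}=O(\e^2)$,
\[
N_{11}=\Pi_2+O(\e^{2p+3}),\qquad N_{22}=\Pi_1+O(\e^{2p+1}),\qquad N_{12}=-\e^{2p+1}Y(1+O(\e)).
\]
Hence $\e^{-4p-2}\det N\to\prod_j(\tau^2-\tau_j^2)-Y^2$. By \eqref{quad}, $\e^{-4p-2}\Delta\to\prod_j(\tau_j^2-\tau^2)$. So $\Delta$ is positive at $\mu=0$ and changes sign at points $\mu_j\sim\tau_j\e$. These are all of its $2p+1$ zeros, by the proof of Theorem \ref{main} (ii). Finally $\operatorname{Im}\lambda^\pm$ has the strictly monotone expression $\mu(v+\e^2V)$ on the bands, because $\te_{12}=1$. So the bands give disjoint Jordan curves. \qed

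\end{document}
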